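\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{f\mathcal G'}

\title{Morita classes and orthogonal splittings of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morita defined classes $\mu_k\in H_{4k}(\Out(F_{2k+2});\Q)$. Conant and Vogtmann showed by computer that $\mu_2$ is non-trivial, and Kupers, Miller and Patzt have recently shown that every $\mu_k$ is. We give a short proof for all $k$, with no machine calculation. The class $\mu_k$ is carried by a torus, which we map to the space of lattices. For $k\geq 2$ this torus meets the locus of lattices with a rank two orthogonal summand in a single point, so it cannot bound. The case $k=1$ follows from a few IHX relations.
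\end{abstract}

\section{Introduction}

The group $\Out(F_r)$ of outer automorphisms of a free group maps onto $\GL_r(\Z)$. The two groups have parallel geometric theories, based on metric graphs in one case and positive definite quadratic forms in the other. Stably there is no rational homology in positive degrees for this map to detect \cite{Galatius}. In this paper we use it to detect unstable classes.

The best known of these are the classes $\mu_k\in H_{4k}(\Out(F_{2k+2});\Q)$, which Morita \cite{Morita} obtained by combining his trace map with a theorem of Kontsevich \cite{Ko}. He checked by computer that $\mu_1\neq0$ and conjectured that no $\mu_k$ vanishes. Conant and Vogtmann \cite{CV04} rewrote the classes in terms of forested graphs, verified $\mu_1\neq 0$ by hand, and proved $\mu_2\neq0$ by a computer calculation with 184 chord diagrams. Gray \cite{Gray} treated $\mu_3$, again by machine. The full conjecture was recently proved by Kupers, Miller and Patzt \cite{KMP}. We know their paper only through the account in \cite{GVW}, so we cannot compare the two proofs or rule out an overlap in method. The general statement is theirs, and what we offer is a short, self-contained proof of it (Theorem~\ref{main}).

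The proof for $k\geq2$ has three steps. First, $\mu_k$ is carried by a torus, whose fundamental group maps isomorphically to a group $U$ of unipotent block matrices. Second, the quadratic forms for which $\Z^{2k+2}$ has an orthogonal summand of rank two make up a co-oriented locus of codimension $4k$, and this locus defines a cohomology class of $\GL_{2k+2}(\Z)$. Third, a suitable torus representing $U$ meets the locus exactly once, as one sees by looking at shortest vectors. The only tools are the spine of Outer space, the transfer and intersection numbers. The case $k=2$ is the theorem of Conant and Vogtmann. We do not reprove the vanishing of $H_9(\Out(F_6);\Q)$, which was a by-product of their calculation.

Several of the ideas have earlier sources. The cubical form of Morita's cycles is in \cite{CV08}, and the torus is due to Conant, Hatcher, Kassabov and Vogtmann \cite{CHKV}; we include a proof of what we need. Intersecting a unipotent cycle with the cycle of a Levi subgroup is the method of generalized modular symbols of Ash and Borel \cite{Ash,AB} (see \cite{PS} for an elementary instance). That method is usually applied to a subgroup of finite index. We need the full group, so we must use all translates of the Levi cycle at once and check that they do not cancel. The check is the shortest vector argument familiar from the Eichler--Kneser theorem on orthogonal decompositions \cite{Kneser}. Finally, Ash, Miller and Patzt \cite{AMP} found a non-zero class in $H^{4k}(\GL_{2k+2}(\Z);\Q)$ for $k\geq2$, as a product $t_2t_{2k}$ in a Hopf algebra of Steinberg homology. Our class is presumably a multiple of theirs, but we use neither that Hopf algebra nor Borel--Serre duality.

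In the last section we also treat $k=1$, which is not detected in $\GL_4(\Z)$, by a variant of the hand calculation in \cite{CV04}.

\section{Background and definitions}

Homology and cohomology have rational coefficients. We fix $k\geq1$ and put $m=2k+1$ and $r=2k+2$.

\subsection{The spine of Outer space}

The spine $K_r$ of Outer space is a contractible complex on which $\Out(F_r)$ acts with finite stabilizers \cite{CuVo}. We use its cubical description \cite{HaVo}. Consider marked connected graphs of rank $r$ with no separating edges and with all vertices of valence at least three. A point of $K_r$ is such a graph with edge lengths in $(0,1]$, where the edges of length less than $1$ form a forest. Each marked graph $G$ and forest $F\subset G$ give a cube: the edges of $F$ take all lengths in $[0,1]$, the other edges have length $1$, and edges of length $0$ are collapsed. An ordering of the edges of $F$ orients the cube.

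The homology of $\Out(F_r)$ is computed by the coinvariants $(\mathfrak C_*,d)$ of the cellular chain complex. Thus $\mathfrak C_*$ is spanned by isomorphism classes of oriented pairs $(G,F)$, and reversing the orientation changes the sign.

\subsection{Forested graphs}

A \emph{forested graph} is an oriented pair $(G,F)$, where $G$ is connected and trivalent of rank $r$, and $F$ is a forest containing all the vertices. The \emph{forested graph complex} $\fg$ is spanned by these, with the same sign rule and two further relations. A graph with a separating edge is zero. Also, if we collapse an edge $e$ of $F$, then the three expansions of the resulting $4$--valent vertex sum to zero, where the new edge takes the place of $e$ in the ordered forest. This is the \emph{IHX relation} at $e$. The boundary is
\[
\partial(G,F)=\sum_e (G,F\cup e),
\]
summed over the edges $e\notin F$ for which $F\cup e$ is a forest, with $e$ placed last.

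A linear functional $\phi$ on $\fg$ assigns a coefficient to each trivalent cube of $K_r$. The corresponding chain in the quotient is
\[
z(\phi)=\sum_{(G,F)}\frac{\phi(G,F)}{|\Aut(G,F)|}\,(G,F)\ \in\ \mathfrak C_*,
\]
summed over isomorphism classes of unoriented pairs. The trivalent cubes adjacent to a given face are the terms of a boundary $\partial(G,F)$ if the face is trivalent, and the terms of an IHX relation otherwise. Hence $dz(\phi)=\pm z(\phi\circ\partial)$. The chain map $z$ is the standard identification of the cohomology of $\fg$ with $H_*(\Out(F_r))$; see \cite[Section 3]{CV03} and \cite[Sections 2 and 4]{CV08}. The fact that it is a quasi-isomorphism will be needed only for $k=1$.

\subsection{Morita's cocycles}

\begin{definition}
A \emph{Morita graph} is a forested graph $(G,F)$ in which $G$ consists of two disjoint $m$--gons whose vertices are matched by $m$ further edges, the \emph{rungs}, and $F$ consists of the two polygons with one edge deleted from each. Number the vertices consecutively along each of the two paths of $F$, and order the edges along the first path and then along the second. The rungs define a permutation $\sigma$ of $\{1,\dots,m\}$. We set $\mu_k(G,F)=\sgn\sigma$, and we set $\mu_k=0$ on all other forested graphs.
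\end{definition}

Exchanging the paths affects neither the orientation nor $\sgn\sigma$, and reversing a path multiplies both by $(-1)^k$. So $\mu_k$ is well defined. Up to a factor of $4$ it is the graphical trace cocycle which is indexed by $m$ in \cite[Section 5]{CV04}; in particular our $\mu_2$ is called $\mu_5$ there. The \emph{Morita class} is the class of $z(\mu_k)$ in $H_{4k}(\Out(F_r))$. The next section shows again that $z(\mu_k)$ is a cycle, which says exactly that $\mu_k$ kills IHX relations and boundaries.

\section{Matrix translation of Morita's cycles}

In this section we identify the Morita class with the class of a torus, and compute its image in the homology of $\GL_r(\Z)$.

Let $S$ be the space of $m$--tuples $(t_1,\dots,t_m)$ of points of $\R/\Z$, not necessarily distinct, modulo rotation. This is a torus of dimension $2k$, which we orient by the coordinates $t_{j+1}-t_j$. Put $T=S\times S$. A point $(t,t')\in T$ determines a graph, made of two circles and $m$ rungs, with the $i$th rung joining $t_i$ to $t'_i$. Give the rungs length $1$, and rescale each circle so that its longest edge has length $1$. Transporting a marking along paths in $T$ gives a homomorphism
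\[
\rho\colon\pi_1T\to\Out(F_r)
\]
and a $\rho$--equivariant map from the universal cover of $T$ to $K_r$.

\begin{proposition}\label{torus}
The fundamental cycle of $T$ maps to $8\,m!\,z(\mu_k)$. In particular $z(\mu_k)$ is a cycle, and the Morita class is a non-zero multiple of $\rho_*[T]$.
\end{proposition}

\begin{proof}
Cut $S$ into $m!$ cells, according to the order $\pi(1),\dots,\pi(m)$ in which the points are met when we go around the circle from the end of a longest arc. The other arcs have lengths $\ell_j=t_{\pi(j+1)}-t_{\pi(j)}$, and the rescaled lengths $\ell_j/(1-\sum_i\ell_i)$ identify the cell with $[0,1]^{2k}$. Since $\pi$ acts on $\R^m/\R(1,\dots,1)$ with determinant $\sgn\pi$, this identification has orientation sign $\sgn\pi$. So the cell $(\pi,\pi')$ of $T$ maps to the cube of a Morita graph $(G,F)$, with sign $\sgn\pi\,\sgn\pi'=\mu_k(G,F)$.

To recover a cell from $(G,F)$ we choose which path comes first, a direction for each path, and a numbering of the rungs. The group $\Aut(G,F)$ acts freely on these $8\,m!$ choices, and two choices give the same cell exactly when they are in the same orbit. So $(G,F)$ occurs $8\,m!/|\Aut(G,F)|$ times.
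\end{proof}

Write $\Z^r=\Z^2\oplus\Z^{2k}$, and let $U\cong\Z^{4k}$ be the subgroup of $\GL_r(\Z)$ consisting of the maps
\[
(x,y)\mapsto(x+uy,\,y),\qquad u\text{ an integer }2\times2k\text{ matrix}.
\]
Let $[U]\in H_{4k}(\GL_r(\Z))$ be the image of its fundamental class.

\begin{proposition}\label{unipotent}
The Morita class maps to a non-zero multiple of $[U]$ in $H_{4k}(\GL_r(\Z))$.
\end{proposition}

\begin{proof}
The first homology of our graph has a basis consisting of the two circles $\alpha,\beta$ and loops $\gamma_1,\dots,\gamma_{2k}$, where $\gamma_i$ crosses by the $i$th rung and returns by the $m$th. Carrying $t_i$ once around its circle, for $i\leq 2k$, adds $\pm\alpha$ to $\gamma_i$ and fixes the rest of the basis. Carrying $t_i'$ around adds $\pm\beta$ to $\gamma_i$ in the same way. These $4k$ motions are a basis of $\pi_1T$, so $\pi_1T$ maps isomorphically onto $U$. Now apply Proposition~\ref{torus}.
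\end{proof}

\section{Orthogonal splittings}

In this section we construct a class in $H^{4k}(\GL_r(\Z))$ to pair with $[U]$.

Let $X$ be the open convex cone of positive definite quadratic forms on $\R^r$, on which $\GL_r(\Z)$ acts properly. We write $Q(v,w)$ for the inner product associated to $Q\in X$.

\begin{definition}
A \emph{splitting} is an ordered pair $s=(W,W')$ of subgroups with $\Z^r=W\oplus W'$ and $W$ of rank two. We set
\[
X_s=\{Q\in X : Q(W,W')=0\}.
\]
\end{definition}

Given bases $w_1,w_2$ of $W$ and $w_1',\dots,w_{2k}'$ of $W'$, the set $X_s$ is cut out by the $4k$ independent linear equations $Q(w_i,w_j')=0$. Taken in lexicographic order, these co-orient $X_s$. Changing the bases by matrices $g$ and $g'$ changes the equations by a matrix of determinant
\[
(\det g)^{2k}(\det g')^{2}=1 .
\]
So the co-orientation is independent of the bases, and therefore $\GL_r(\Z)$ permutes the $X_s$ preserving their co-orientations.

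\begin{lemma}\label{finite}
A compact subset of $X$ meets $X_s$ for only finitely many $s$.
\end{lemma}

\begin{proof}
The splitting $s$ is determined by the projection $p$ onto $W$ along $W'$, which is an integer matrix. If $Q\in X_s$ then $p$ is an orthogonal projection for $Q$, so $Q(pe_i)\leq Q(e_i)$ for each standard basis vector $e_i$. As $Q$ ranges over a compact set, this bounds the entries of $p$.
\end{proof}

Let $\Gamma$ be the kernel of $\GL_r(\Z)\to\GL_r(\Z/3)$. It is torsion-free by Minkowski's lemma, so $M=X/\Gamma$ is a manifold and a $K(\Gamma,1)$. By Lemma~\ref{finite}, the map
\[
Y=\Big(\coprod_s X_s\Big)\Big/\Gamma\ \longrightarrow\ M
\]
is a proper co-oriented immersion of codimension $4k$. Like any such immersion, it has a Poincar\'e dual class in $H^{4k}(M)$, whose value on a transverse cycle is the signed number of intersection points.

\begin{proposition}\label{class}
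The class dual to $Y$ is the restriction of a class $c\in H^{4k}(\GL_r(\Z))$.
\end{proposition}

\begin{proof}
The finite group $\GL_r(\Z)/\Gamma$ acts compatibly on $M$ and $Y$ and preserves the co-orientation, so it fixes the dual class. By the transfer, the invariants in $H^*(\Gamma)$ are exactly the restrictions of classes in $H^*(\GL_r(\Z))$ \cite[III.10.4]{Brown}.
\end{proof}

\section{Non-triviality of the Morita cycles}

\begin{theorem}\label{main}
For every $k\geq1$, the cocycle $\mu_k$ is non-trivial in the cohomology of $\fg$, and the Morita class is non-zero in $H_{4k}(\Out(F_{2k+2});\Q)$. For $k\geq2$ its image in $H_{4k}(\GL_{2k+2}(\Z);\Q)$ is also non-zero.
\end{theorem}

\subsection{The second and higher cycles}

We need a torus which represents $[U]$ and has few orthogonal splittings. On both $\R^2$ and $\R^{2k}$ we use the positive definite form
\[
q(x)=\sum_{i\leq j}x_ix_j=\tfrac12\Big(\sum x_i^2+\big(\sum x_i\big)^2\Big).
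\]
It is at least $1$ on non-zero integer vectors. It equals $1$ on the standard basis vectors, and no two of these are orthogonal. For each real $2\times 2k$ matrix $u$, define $Q_u\in X$ by
\[
Q_u(x,y)=q(x+uy)+q(y).
\]
The group $U$ acts on this family by integer translations of $u$.

\begin{lemma}\label{one}
Let $k\geq2$. If $u$ is an integer matrix then $Q_u\in X_s$ for exactly one splitting $s$, namely
$W=\Z^2$, $W'=\{(-uy,y):y\in\Z^{2k}\}$. Otherwise $Q_u$ lies in no $X_s$.
\end{lemma}

\begin{proof}
Suppose that a form is at least $1$ on all non-zero vectors of a lattice, and that the lattice is an orthogonal direct sum. Then a vector on which the form equals $1$ lies in one of the summands, by Pythagoras. Two such vectors which are not orthogonal lie in the same summand.

Now let $Q_u\in X_s$. The form $Q_u$ is at least $1$ on non-zero vectors of $\Z^r$, since one of its two terms is. The observation applied to $e_1$ and $e_2$ shows that $\Z^2\subset W$ or $\Z^2\subset W'$. Note that the vectors orthogonal to $\Z^2$ are the $(x,y)$ with $x+uy=0$.

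Suppose that $\Z^2\subset W'$. Projecting to the coordinate $y$ gives a decomposition
\[
\Z^{2k}\cong W\oplus (W'/\Z^2).
\]
It is orthogonal for $q$: if $(x,y)\in W$ and $(x',y')\in W'$, then $x+uy=0$, and so $q(y,y')=Q_u((x,y),(x',y'))=0$. By the observation, all the standard basis vectors of $\Z^{2k}$ lie in the same summand. This is impossible, because the summands have ranks $2$ and $2k-2>0$.

So $\Z^2\subset W$, and hence $W=\Z^2$. Then $W'$ consists of vectors $(-uy,y)$ and projects onto $\Z^{2k}$. Thus $u$ is an integer matrix and $W'$ is as stated. Conversely, this splitting is orthogonal whenever $u$ is an integer matrix.
\end{proof}

\begin{proposition}\label{pairing}
If $k\geq2$ then $\langle c,[U]\rangle=\pm1$.
\end{proposition}

\begin{proof}
The subgroup $U\cap\Gamma$ has index $3^{4k}$ in $U$. Its fundamental class is represented in $M$ by the torus of forms $Q_u$, with the entries of $u$ taken modulo $3$. By Lemma~\ref{one}, this torus meets $Y$ in exactly $3^{4k}$ points, one for each integer matrix $u$ modulo $3$.

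At $u=0$ the splitting is the standard one. Its defining functions restrict on the torus to
\[
Q_u\big((e_i,0),(0,e_j)\big)=q(e_i,ue_j),\qquad 1\leq i\leq2,\quad 1\leq j\leq 2k,
\]
which are linear coordinates on the space of matrices $u$. So the intersection there is transverse. The other points are its translates under $U$, which preserves both the orientation of the torus and the co-orientation of $Y$. Hence they are transverse and all have the same sign, and $\langle c,3^{4k}[U]\rangle=\pm3^{4k}$.
\end{proof}

Propositions~\ref{unipotent} and~\ref{pairing} show that for $k\geq 2$ the Morita class has non-zero image in the homology of $\GL_r(\Z)$. So $z(\mu_k)$ is not a boundary, and since $z$ is a chain map, $\mu_k$ is not a coboundary. This proves Theorem~\ref{main} for $k\geq2$.

\subsection{The first cycle}

For $k=1$ we can exchange $W$ and $W'$, and this produces a second intersection point of the opposite sign. We therefore work directly in $\fg$, writing an oriented forest as a word in its edges.

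\begin{lemma}\label{triangle}
Let $e,e',e''$ be the sides of a triangle in $G$, and let $Fee'$ be a forest. Then $Fee'+Fee''=0$ in $\fg$.
\end{lemma}

\begin{proof}
The IHX relation at $e$ has terms $Fee'$, $Fee''$ and a third graph, in which $e'$ and $e''$ are parallel. In that graph, the IHX relation at $e'$ consists of two copies of the graph itself and a graph with a separating edge. So the third graph is zero.
\end{proof}

The graph underlying a Morita graph is now the triangular prism. Call its rungs $c_1,c_2,c_3$, and let $a_i$ and $b_i$ be the sides of the top and bottom triangles which do not meet $c_i$. By Lemma~\ref{triangle} and symmetry, the maximal trees containing two sides of a triangle and exactly $i$ rungs all agree up to sign. Call one of them $P_i$, for $i=1,2,3$. In the complete bipartite graph $K_{3,3}$, maximal trees of the same shape also agree up to sign. Let $B$ be a path, and let $B'$ be a tripod with legs of lengths $1,2,2$.

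\begin{proposition}
There is a cycle in $\fg$ on which $\mu_1$ is non-zero.
\end{proposition}

\begin{proof}
Write $\equiv$ for equality modulo boundaries of chains on which $\mu_1$ vanishes. The boundary of a Morita graph is a signed sum of three copies of $P_1$. So it suffices to show that $P_1\equiv0$, for then a Morita graph can be corrected to a cycle without changing the value of $\mu_1$.

We use three forests with an isolated vertex, on which $\mu_1$ therefore vanishes. The first two are in the prism:
\begin{align*}
\partial(a_1a_2c_1b_3)&=a_1a_2c_1b_3\,(b_1+b_2+c_3)=\pm P_2,\\
\partial(a_1a_2c_1c_2)&=a_1a_2c_1c_2\,(b_1+b_2+c_3)=\pm P_2\pm P_2\pm P_3,
\end{align*}
where two terms in the first line cancel by Lemma~\ref{triangle}. Hence $P_2\equiv P_3\equiv0$. The third is a path with four edges in $K_{3,3}$. Its boundary joins the remaining vertex to either end of the path or to its midpoint. Reflecting the path permutes its edges evenly, so the first two terms are equal. Hence $2B\equiv\pm B'$.

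Now consider the IHX relation at $c_1$. The expansion which pairs $a_2$ with $b_2$ is another prism, with triangles $a_2b_2c_3$ and $a_3b_3c_2$ and rungs $a_1,b_1,c_1$. The expansion which pairs $a_2$ with $b_3$ is $K_{3,3}$. For the trees $a_1a_2b_1b_2c_1$ and $a_2a_3b_1b_2c_1$ the relation reads, respectively,
\[
P_1=\pm P_3\pm B\qquad\text{and}\qquad P_1=\pm P_2\pm B'.
\]
Thus $2P_1\equiv\pm 2B\equiv\pm B'\equiv\pm P_1$, and $P_1\equiv0$ whatever the signs are.
\end{proof}

So $\mu_1$ is not a coboundary, and since $z$ is a quasi-isomorphism, the first Morita class is non-zero. This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{Ash} A.~Ash, \emph{Non-square-integrable cohomology of arithmetic groups}, Duke Math. J. 47 (1980) 435--449.

\bibitem{AB} A.~Ash, A.~Borel, \emph{Generalized modular symbols}, in: Cohomology of arithmetic groups and automorphic forms, Lecture Notes in Math. 1447, Springer (1990) 57--75.

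\bibitem{AMP} A.~Ash, J.~Miller, P.~Patzt, \emph{Hopf algebras, Steinberg modules, and the unstable cohomology of $\mathrm{SL}_n(\Z)$ and $\GL_n(\Z)$}, arXiv:2404.13776.

\bibitem{Brown} K.~S.~Brown, \emph{Cohomology of groups}, Graduate Texts in Math. 87, Springer (1982).

\bibitem{CHKV} J.~Conant, A.~Hatcher, M.~Kassabov, K.~Vogtmann, \emph{Assembling homology classes in automorphism groups of free groups}, Comment. Math. Helv. 91 (2016) 751--806.

\bibitem{CV03} J.~Conant, K.~Vogtmann, \emph{On a theorem of Kontsevich}, Algebr. Geom. Topol. 3 (2003) 1167--1224.

\bibitem{CV04} J.~Conant, K.~Vogtmann, \emph{Morita classes in the homology of automorphism groups of free groups}, Geom. Topol. 8 (2004) 1471--1499.

\bibitem{CV08} J.~Conant, K.~Vogtmann, \emph{Morita classes in the homology of $\Aut(F_n)$ vanish after one stabilization}, Groups Geom. Dyn. 2 (2008) 121--138.

\bibitem{CuVo} M.~Culler, K.~Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. 84 (1986) 91--119.

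\bibitem{Galatius} S.~Galatius, \emph{Stable homology of automorphism groups of free groups}, Ann. of Math. 173 (2011) 705--768.

\bibitem{Gray} J.~Gray, \emph{On the homology of automorphism groups of free groups}, PhD thesis, University of Tennessee (2011).

\bibitem{GVW} M.~Grego, T.~V\'itek, T.~Willwacher, \emph{The homology of $\Out(F_8)$ and $\Aut(F_7)$}, arXiv:2609.30872.

\bibitem{HaVo} A.~Hatcher, K.~Vogtmann, \emph{Rational homology of $\Aut(F_n)$}, Math. Res. Lett. 5 (1998) 759--780.

\bibitem{Kneser} M.~Kneser, \emph{Zur Theorie der Kristallgitter}, Math. Ann. 127 (1954) 105--106.

\bibitem{Ko} M.~Kontsevich, \emph{Formal (non)commutative symplectic geometry}, in: The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser (1993) 173--187.

\bibitem{KMP} A.~Kupers, J.~Miller, P.~Patzt, recent work on the non-triviality of the Morita classes, as reported in the introduction of \cite{GVW}.

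\bibitem{Morita} S.~Morita, \emph{Structure of the mapping class groups of surfaces: a survey and a prospect}, Geom. Topol. Monogr. 2 (1999) 349--406.

\bibitem{PS} A.~Pettet, J.~Souto, \emph{The spine which was no spine}, arXiv:0705.0170.

\end{thebibliography}

\end{document}
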